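\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\sf The triple spin correlation in $\mu\to e$ conversion:\\[2mm]
exact form, seesaw value and a parity sum rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the T-odd spin correlation $\delta_T$ of coherent $\mu\to e$ conversion to all orders in the nuclear Coulomb field and in the electron mass. In the seesaw it contains a universal final-state term, which is strictly positive and close to $10^{-4}$ in Al and Ti. It also contains a CP violating term of the same order, $Z\alpha\,m_e/m_\mu$. These replace the earlier estimate of $10^{-7}$. We then consider the left-right model with parity, when the scalar triplets dominate. At one loop we derive a sum rule that fixes $|\delta_T|$ from quantities whose measurement needs no electron polarimetry. It gives a sharp bound, and in Al it implies $|\delta_T|\le0.02\,[B(\mu\to e\gamma)/B(\mu\,{\rm Al}\to e\,{\rm Al})]^{1/2}$ for any masses of the two triplets. Parity allows the maximal value $|\delta_T|=1/2$, contrary to the criterion that values above $10^{-2}$ require charge conjugation as the left-right symmetry. The new bound does separate the two symmetries.
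\end{abstract}

\section{Introduction}

If lepton flavor violation (LFV) is found in $\mu\to e$ conversion, its CP phases will be among the next things to measure. Davidson \cite{Davidson} and Ayazi and Farzan \cite{Ayazi} showed that they appear in the triple product of the muon spin, the electron spin and the electron momentum. For a massless plane-wave electron, the coefficient of this product is proportional to
\begin{equation}\label{old}
\delta_{CP}=\frac{\im(A_L^*A_R)}{|A_L|^2+|A_R|^2},
\end{equation}
where $A_{L,R}$ are the amplitudes to produce $e_{L,R}$.

Bajc, Nemev\v sek and Senjanovi\'c \cite{BNS} used this observable to compare theories of neutrino mass. They estimated $\delta_{CP}\lesssim10^{-7}$ for all three seesaw types, and a generic value of order one for the left-right ($L$-$R$) model. Vasquez \cite{Vasquez} included all the coherent operators, up to corrections of order $Z\alpha$ and $m_e/m_\mu$. He also compared the two possible $L$-$R$ symmetries, parity (P) and charge conjugation (C). For a nearly Hermitian charged lepton mass matrix he found P to suppress the correlation, and concluded that a value above $10^{-2}$ would single out C.

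Here we go beyond these results in three ways.
\begin{enumerate}
\item We find the correlation without expanding in $Z\alpha$ or $m_e$, eq.~(\ref{master}). In particular, (\ref{old}) with Coulomb-distorted amplitudes is exact at $m_e=0$, even for heavy nuclei.
\item We compute its leading value in the seesaw, eq.~(\ref{seesaw}). This arises at order $Z\alpha\,m_e/m_\mu$, which was dropped in the works above, and is about a thousand times the estimate of \cite{BNS}.
\item For P with a decoupled $W_R$, we derive the sum rule (\ref{sumrule}) and find the full allowed range of the correlation. It reaches $1/2$ even for an exactly Hermitian mass matrix.
\end{enumerate}

Several of our tools are known. Coulomb phases mimic T violation in $\beta$ decay \cite{JTW} and in $\mu^-e^-\to e^-e^-$ in muonic atoms \cite{KSSUY}. We use the partial-wave description of conversion of Kitano, Koike and Okada \cite{KKO}, and the one-loop form factors of \cite{Hisano,RS}.

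Section 2 derives the general formula and applies it to the seesaw. Section 3 deals with the $L$-$R$ model, and section 4 collects the results and their limitations.

\section{$\mu\to e$ conversion: the exact correlation and the seesaw}

We work to first order in the LFV interaction and treat the nucleus as a static spherical source. This describes a spinless nucleus such as $^{48}$Ti, and the coherent part of the process in $^{27}$Al. Recoil and radiative corrections are neglected, and the word ``exact'' always refers to this framework.

\subsection{Partial waves}

Let $V(r)\le0$ be the Coulomb potential energy of the lepton. It obeys $\nabla^2V=4\pi Z\alpha\rho$, where $\rho\ge0$ is a bounded, localized density with unit integral. The muon and the electron have the same energy $E$, and we put $k(r)=E-V(r)$. In the Dirac representation, an $s_{1/2}$ state of mass $m$ and spin state $\xi$ is
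\begin{equation}\label{radial}
\psi_m=\frac{1}{\sqrt{4\pi}}\begin{pmatrix}g\,\xi\\-if\,\vec\sigma\cdot\hat r\,\xi\end{pmatrix},
\qquad g'=(k+m)f,\qquad f'+\frac{2f}{r}=-(k-m)g .
\end{equation}
The bound muon is the case $m=m_\mu$, with components $g_\mu,f_\mu$. For the electron we let $m$ have either sign. We take the regular solution with $g(0)>0$ and
\begin{equation}\label{asym}
rg\to\sqrt{\frac{E+m}{p}}\,\sin\big(\theta+\varphi(m)\big),\qquad
rf\to\sqrt{\frac{E-m}{p}}\,\cos\big(\theta+\varphi(m)\big)
\end{equation}
at large $r$, where $p=\sqrt{E^2-m^2}$ and $\theta=pr+(Z\alpha E/p)\ln2pr$.

Write the LFV Hamiltonian as $\int d^3r\,\psi_e^\dagger W\psi_\mu$, with $W$ any rotationally invariant operator. The final electron then has $j=1/2$. Its $s_{1/2}$ wave is $\psi_{m_e}$. Since $\gamma_5$ reverses the sign of the mass in the Dirac Hamiltonian, its $p_{1/2}$ wave is $\gamma_5\psi_{-m_e}$. Define
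\begin{equation}
A_{L,R}(m)=\int d^3r\;\psi_m^\dagger P_{L,R}W\psi_\mu,\qquad P_{L,R}=\tfrac12(1\mp\gamma_5),
\end{equation}
with the same $\xi$ on both sides and with $W$ held fixed as $m$ varies. The matrix elements into the two waves are $M_s$ and $-M_p$, where
\begin{equation}\label{MsMp}
M_s=A_L(m_e)+A_R(m_e),\qquad M_p=A_L(-m_e)-A_R(-m_e).
\end{equation}

The emitted wave is the retarded Green function acting on $W\psi_\mu$. In each channel this function is the product of the regular and the outgoing solution, divided by their Wronskian. The outgoing solution follows from (\ref{asym}) by $\sin x\to e^{ix}$ and $\cos x\to ie^{ix}$, and the Wronskian does not depend on $m$.

At large distance in the direction $\vec n$, the upper components of the two outgoing solutions are a common factor times $e^{i\varphi(m_e)}\xi$ and $e^{i\varphi(-m_e)}\vec\sigma\cdot\vec n\,\xi$. The upper component is proportional to the spin state in the electron rest frame. This state is therefore ${\cal T}\xi$, with
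\begin{equation}
{\cal T}=e^{i\varphi(m_e)}M_s-e^{i\varphi(-m_e)}M_p\;\vec\sigma\cdot\vec n .
\end{equation}
The eigenvalues of ${\cal T}$ are the helicity amplitudes $H_\pm=e^{i\varphi(m_e)}M_s\mp e^{i\varphi(-m_e)}M_p$.

Let $\vec S_\mu$ be the muon polarization and $\vec S_e$ the direction along which the electron spin is analyzed. Taking the trace of $(1+\vec\sigma\cdot\vec S_e){\cal T}(1+\vec\sigma\cdot\vec S_\mu){\cal T}^\dagger$ gives
\begin{align}
d\Gamma\propto{}&1+{\cal A}\,(\vec S_\mu+\vec S_e)\cdot\vec n+(\vec S_\mu\cdot\vec n)(\vec S_e\cdot\vec n)\nonumber\\
&+2\delta_E\,\vec S_\mu^\perp\cdot\vec S_e^\perp-2\delta_T\,(\vec S_\mu\times\vec S_e)\cdot\vec n,
\end{align}
where $\perp$ denotes the part orthogonal to $\vec n$, and
\begin{equation}\label{obs}
{\cal A}=\frac{|H_+|^2-|H_-|^2}{|H_+|^2+|H_-|^2},\qquad
\delta_E+i\delta_T=\frac{H_-^*H_+}{|H_+|^2+|H_-|^2}.
\end{equation}
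As in the plane-wave case \cite{Ayazi}, the three coefficients lie on a sphere,
\begin{equation}\label{sphere}
{\cal A}^2+4\delta_E^2+4\delta_T^2=1.
\end{equation}
Inserting $H_\pm$ in (\ref{obs}), we obtain
\begin{equation}\label{master}
\boxed{\;\delta_T=\frac{\sin\omega\,\re(M_sM_p^*)+\cos\omega\,\im(M_sM_p^*)}{|M_s|^2+|M_p|^2}\;}
\end{equation}
with $\omega=\varphi(m_e)-\varphi(-m_e)$.

At $m_e=0$ we have $\omega=0$ and $M_{s,p}=A_L(0)\pm A_R(0)$, so (\ref{master}) reduces to (\ref{old}) for every $Z$. The amplitudes $A_{L,R}(0)$ are the two combinations of overlap integrals whose squares add up to the rate in \cite{KKO}. All the corrections in $Z\alpha$ left open in \cite{Vasquez} are contained in these integrals.

\subsection{The Coulomb phase}

We now show that $\omega>0$ for every nucleus. Eliminate $f$ from (\ref{radial}) and make the standard substitution $rg=\sqrt{(k+m)/p}\;y$. For $m=\pm m_e$ this gives
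\begin{equation}\label{schr}
y''+\big[k^2-m_e^2-U_u\big]y=0,\qquad
U_u=\frac{\nabla^2V}{2(k+u)}+\frac{3V'^2}{4(k+u)^2},
\end{equation}
with $u=\pm m_e$.

Let $u$ vary between these two values, keeping the term $m_e^2$ fixed. Since $U_u$ falls as $r^{-4}$, the regular solution can be normalized to $y_u\to\sin(\theta+\varphi_u)$, with the same $\theta$ for all $u$. At the endpoints $\varphi_u=\varphi(\pm m_e)$. Differentiating (\ref{schr}) with respect to $u$ gives
\begin{equation}
\big(y_u\,\partial_uy_u'-y_u'\,\partial_uy_u\big)'=y_u^2\,\partial_uU_u .
\end{equation}
The bracket vanishes at $r=0$ and tends to $-p\,\partial_u\varphi_u$ at infinity. Integrating over $r$ and then over $u$,
\begin{equation}\label{omega}
\omega=\frac1{2p}\int_{-m_e}^{m_e}du\int_0^\infty dr\;y_u^2
\left[\frac{4\pi Z\alpha\rho}{(k+u)^2}+\frac{3V'^2}{(k+u)^3}\right]>0 .
\end{equation}
The inequality holds because $k+u\ge E-m_e>0$. It is valid to all orders in $Z\alpha$ and $m_e$.

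At lowest order in $Z\alpha$ we set $k=E$ and $y_u=\sin pr$, and drop $V'^2$. The $u$ integral is then $2m_e/p^2$, so that
\begin{equation}\label{born}
\omega\simeq\frac{Z\alpha\,m_e}{p}\,J,\qquad J=\int d^3r\,\rho\,j_0^2(pr).
\end{equation}
A point nucleus has $J=1$, which reproduces the factor $Z\alpha m_e/p$ familiar from $\beta$ decay \cite{JTW}. For a uniform sphere of radius $R$,
\begin{equation}\label{Jsphere}
J=\frac{3}{2(pR)^2}\left(1-\frac{\sin2pR}{2pR}\right).
\end{equation}

\subsection{The three seesaw types}

In the type I, II and III seesaw the mediators couple only to the lepton doublets. At leading order in the light fermion masses over the weak scale, two kinds of operators result. One is the left-handed vector current. The other is the photon dipole, with the chiral structure $\bar e\,\sigma^{\alpha\beta}F_{\alpha\beta}(m_\mu P_R+m_eP_L)\mu$. Higgs exchange, which is the effect estimated in \cite{BNS}, is of higher order in this expansion. In the field of the nucleus,
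\begin{equation}\label{Wss}
W=v(r)P_L-c\,V'\,(m_\mu P_L+m_eP_R)\,i\beta\,\vec\alpha\cdot\hat r ,
\end{equation}
where the function $v(r)$ and the dipole coefficient $c$ are complex.

For a radial function $w$, write
\begin{equation}
\langle w\rangle_m=\int_0^\infty dr\,r^2\,w\,(gg_\mu+ff_\mu).
\end{equation}
After the angular integration, (\ref{MsMp}) gives $M_s=M(m_e)$ and $M_p=M(-m_e)$ in terms of a single function,
\begin{equation}\label{M1}
2M(m)=\langle v\rangle_m-c\,(m_\mu+m)\int_0^\infty dr\,r^2\,V'(gf_\mu+fg_\mu).
\end{equation}
The radial equations (\ref{radial}) for the two leptons imply
\begin{equation}
(gg_\mu+ff_\mu)'=(m_\mu+m)(gf_\mu+fg_\mu)-\frac4r\,ff_\mu .
\end{equation}
We multiply this by $r^2V'$ and integrate by parts. Then (\ref{M1}) becomes
\begin{equation}\label{M2}
2M(m)=\langle v\rangle_m+c\,d(m)\,\langle\nabla^2V\rangle_m,\qquad
d(m)=1-\frac{4\int_0^\infty dr\,r\,V'ff_\mu}{\langle\nabla^2V\rangle_m}.
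\end{equation}
Thus the dipole acts exactly as the left-handed operator $c\,{\cal D}P_L$, with
\begin{equation}
{\cal D}=\nabla^2V+\frac{2V'}{r}\,\vec\sigma\cdot\vec L .
\end{equation}
Indeed, $\vec\sigma\cdot\vec L$ equals $0$ on the upper and $-2$ on the lower component in (\ref{radial}).

Eq.~(\ref{master}) is now odd in $m_e$. Away from a zero of $M(0)$ it gives
\begin{equation}\label{first}
\delta_T=\frac\omega2+m_e\,\im\frac{M'(0)}{M(0)}+O(m_e^3).
\end{equation}
The first term is the same for all three seesaw types and does not depend on any seesaw parameter. The second changes sign when the couplings are complex conjugated, so it is the CP violating part.

For $Z\alpha\to0$ one has $\omega\to0$, $f_\mu\to0$ and $M(\pm m_e)\propto\sqrt{E\pm m_e}$. Both terms then vanish, which is the mass insertion argument of \cite{BNS}. That argument fails at first order in $Z\alpha$.

To evaluate the second term, take $v=v_0\nabla^2V$. This holds for contact interactions, as in types I and III with heavy mediators, if protons and neutrons have the same density profile. The real factor $\langle\nabla^2V\rangle_m$ drops out of the phase, leaving
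\begin{equation}\label{ImM}
\im\frac{M'(0)}{M(0)}=\frac{d'(0)}{d}\,\im\frac{A_D}{A_L},\qquad
\frac{A_D}{A_L}=\frac{cd}{v_0+cd}.
\end{equation}
Here $d\equiv d(0)$, and $A_D$ is the dipole part of the amplitude $A_L=M(0)$.

At lowest order in $Z\alpha$, with the nuclear radius fixed, the solutions of (\ref{radial}) are
\begin{equation}
g=g(0)\,j_0(pr),\quad f=-\frac{p\,g(0)}{E+m}\,j_1(pr),\quad
g_\mu=g_\mu(0),\quad f_\mu=g_\mu(0)\,\chi(r),
\end{equation}
with $\chi(r)=r^{-2}\int_0^rdr'\,r'^2\,V(r')$. Therefore
\begin{equation}\label{dm}
1-d(m)\simeq-\frac{4p}{E+m}\,\frac{\int dr\,r\,V'\chi\,j_1(pr)}{\int dr\,r^2\,\nabla^2V\,j_0(pr)} .
\end{equation}
This is of order $Z\alpha$; for a point nucleus and $m=0$ it equals $\pi Z\alpha/2$. The sign of $m$ enters only through $E+m$, so $d'(0)\simeq(1-d)/E$. Combining this with (\ref{born}), (\ref{first}) and (\ref{ImM}), we find
\begin{equation}\label{seesaw}
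\boxed{\;\delta_T\simeq\frac{m_e}{E}\left[\frac{Z\alpha}{2}\,J+(1-d)\,\im\frac{A_D}{A_L}\right]\;}
\end{equation}
where each coefficient has relative corrections of order $Z\alpha$.

No new overlap integrals are needed for $d$. Comparing (\ref{M1}) and (\ref{M2}) with the definitions of $D$ and $V^{(p)}$ in \cite{KKO} gives $d=D/(8eV^{(p)})$, with $e=\sqrt{4\pi\alpha}$.

The dipole also fixes the rate of $\mu\to e\gamma$. In the normalization of \cite{KKO}, a dipole coefficient $A$ gives a conversion rate $2G_F^2m_\mu^5D^2|A|^2$ and a branching ratio $B(\mu\to e\gamma)=384\pi^2|A|^2$. The ratio of the dipole-only conversion rate to the full one is therefore $K_N{\cal R}$, where
\begin{equation}\label{KN}
K_N=\pi D^2\,\frac{\Gamma_\mu}{\Gamma_{\rm capt}},\qquad
{\cal R}=\frac{B(\mu\to e\gamma)}{B(\mu N\to eN)} .
\end{equation}
Here $\Gamma_\mu$ is the free muon width, and $B(\mu N\to eN)$ is normalized to the capture rate $\Gamma_{\rm capt}$.

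\begin{table}[h]
\centering
\begin{tabular}{c|ccccc|ccc}
 & $E$ & $R$ & $D$ & $V^{(p)}$ & $\Gamma_{\rm capt}$ & $J$ & $d$ & $K_N$\\ \hline
Al & 105.0 & 3.95 & 0.0362 & 0.0161 & 0.705 & 0.41 & 0.928 & 0.0027\\
Ti & 104.3 & 4.64 & 0.0864 & 0.0396 & 2.59 & 0.30 & 0.901 & 0.0041
\end{tabular}
\caption{Inputs (left) and derived constants (right). $E$ is in MeV, the equivalent uniform radius $R$ in fm, and $\Gamma_{\rm capt}$ in $10^6\,{\rm s}^{-1}$. The capture rates and the overlap integrals, in units of $m_\mu^{5/2}$, are those of \cite{KKO}. $J$ follows from (\ref{Jsphere}).}\label{tab}
\end{table}

With table \ref{tab}, eq.~(\ref{seesaw}) reads
\begin{equation}
\delta_T^{\rm Al}\simeq\Big(0.95+3.5\,\im\frac{A_D}{A_L}\Big)10^{-4},\qquad
\delta_T^{\rm Ti}\simeq\Big(1.2+4.9\,\im\frac{A_D}{A_L}\Big)10^{-4}.
\end{equation}
Since $|A_D/A_L|^2=K_N{\cal R}$, the CP violating part obeys
\begin{equation}\label{ssbound}
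\Big|\delta_T-\frac\omega2\Big|\lesssim 2\times10^{-5}\sqrt{\cal R}\ \ ({\rm Al}),\qquad
3\times10^{-5}\sqrt{\cal R}\ \ ({\rm Ti}).
\end{equation}

The three types differ only in this part.
\begin{itemize}
\item In type I, $A_L=\sum_iz_iF(M_i)$ and $A_D=\sum_iz_iG(M_i)$ at second order in the light-heavy mixing. Here $M_i$ are the heavy masses, $z_i$ are products of the electron and muon mixings, and $F,G$ are real. The two functions are not proportional: $F$ vanishes at a mass of a few TeV and $G$ does not \cite{Dinh,Alonso}. For two mass levels, for example two quasi-Dirac pairs,
\[
\im(A_DA_L^*)=\big[G(M_1)F(M_2)-G(M_2)F(M_1)\big]\,\im(z_1z_2^*),
\]
which is generically nonzero.
\item In type II the operator is $W_L$ of eq.~(\ref{WL}) below. Eq.~(\ref{first}) applies as it stands. The electron and muon loops make $v(r)$ differ in shape from $\rho$, which adds CP violating terms of the same order to (\ref{seesaw}).
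\item In type III conversion occurs at tree level and the dipole at one loop. Hence $A_D/A_L$ is generically small and $\delta_T\simeq\omega/2$.
\end{itemize}

\section{The left-right symmetric model}

We now turn to the minimal model \cite{LR}, whose scalars are a bidoublet and two triplets $\Delta_{L,R}$. Both $A_L$ and $A_R$ are present, so we set $m_e=0$ in the wave functions and use (\ref{old}).

We consider the regime in which the triplets dominate, called $W_R$ decoupling in \cite{BNS}. The $W_R$, the $Z_R$ and the heavy bidoublet states are taken to be very heavy at fixed Yukawa couplings, and left-right mixings are neglected. The singly charged part of $\Delta_R$ is the longitudinal $W_R$ and decouples with it. This leaves $\Delta_L^{++}$, $\Delta_R^{++}$ and $\Delta_L^+$, whose masses we call $M_L$, $M_R$ and $M_+$. Their couplings are
\begin{equation}
{\cal L}=\tfrac12\,l_L^TCY_Ll_L\,\Delta_L^{++}+\tfrac1{\sqrt2}\,\nu_L^TCY_Ll_L\,\Delta_L^++\tfrac12\,l_R^TCY_Rl_R\,\Delta_R^{++}+\text{h.c.}
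\end{equation}

For C, the charged lepton mass matrix is symmetric and $Y_R=Y_L^*$ in the mass basis. For P we take real bidoublet vevs, so that the mass matrix is Hermitian. Then $Y_R=Y_L$ in the mass basis, up to signs of the fields $l_R$. This is the case in which \cite{Vasquez} finds the strongest suppression.

\subsection{$L$-$R$ symmetry and the conversion amplitudes}

At one loop, conversion proceeds through the photon. We neglect $Z$ exchange, which is suppressed by $m_l^2/M_Z^2$.

Consider a loop with a scalar of mass $M$ and charge $Q_S$, and a light fermion of mass $m_f$ and charge $Q_f=-1-Q_S$. It gives $W=(A_1\nabla^2V-A_2{\cal D})P_L$, where $A_1$ and $A_2$ are the monopole and dipole form factors. They are linear in the charges, so they follow from the cases $Q_f=0$ and $Q_S=0$ in eqs.~(15)--(20) of \cite{Hisano}. For unit couplings and $m_f\ll M$,
\begin{equation}
A_1=\frac{-2Q_S+Q_f\big(16+12\ln(m_f^2/M^2)\big)}{576\pi^2M^2},\qquad
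A_2=\frac{-3Q_S+6Q_f}{576\pi^2M^2}.
\end{equation}
The relative sign in $W$ is that of eq.~(58) of \cite{Hisano}, which corresponds to $d=1$.

At momentum transfer $Q$ the logarithm becomes the vacuum polarization function of the light fermion \cite{RS}. We define
\begin{equation}
F_l(Q^2)=\frac53+6\int_0^1dz\,z(1-z)\ln\frac{m_l^2+z(1-z)Q^2}{m_\mu^2}.
\end{equation}
The $\Delta^{++}$ loop has $(Q_S,Q_f)=(-2,1)$. The $\Delta^+$ loop has $(Q_S,Q_f)=(-1,0)$ and a factor $1/2$ from its couplings. Their sum is
\begin{equation}\label{WL}
W_L=\frac{P_L}{48\pi^2M_L^2}\left\{\sum_lx_l\Big[F_l(-\nabla^2)-\ln\frac{M_L^2}{m_\mu^2}+\frac{\zeta}{12}\Big]\nabla^2V-hX\,{\cal D}\right\},
\end{equation}
where
\begin{equation}
x_l=(Y_L)_{le}^*(Y_L)_{l\mu},\qquad X=\sum_lx_l,\qquad \zeta=\frac{M_L^2}{M_+^2},\qquad h=1+\frac\zeta8 .
\end{equation}
The right-handed operator follows from $L\to R$ and $\zeta\to0$.

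Now define the real numbers $\lambda_l$ and a second flavor combination $T$,
\begin{equation}
\lambda_l=\frac{\langle F_l(-\nabla^2)\nabla^2V\rangle_0}{\langle\nabla^2V\rangle_0},\qquad T=\sum_l\lambda_lx_l .
\end{equation}
In a light nucleus $\lambda_l\simeq F_l(m_\mu^2)$, that is, $(\lambda_e,\lambda_\mu,\lambda_\tau)\simeq(0,\,1.85,\,7.3)$. Up to a common real factor, the amplitudes for P are
\begin{equation}\label{amps}
A_L=\frac{u_L}{M_L^2},\qquad A_R=\pm\frac{u_R}{M_R^2},\qquad u_{L,R}=T-\ell_{L,R}X,
\end{equation}
with
\begin{equation}
\ell_R=\ln\frac{M_R^2}{m_\mu^2}+d,\qquad
\ell_L=\ln\frac{M_L^2}{m_\mu^2}+d+\zeta\Big(\frac d8-\frac1{12}\Big).
\end{equation}
The sign in (\ref{amps}) is the relative sign of $e_R$ and $\mu_R$. For C, one replaces $\pm u_R$ by $u_R^*$.

It is convenient to introduce
\begin{equation}
s=\ln\frac{M_R^2}{M_L^2},\qquad \kappa=\ell_R-\ell_L=s-\zeta\Big(\frac d8-\frac1{12}\Big),
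\end{equation}
and ${\cal N}=e^s|u_L|^2+e^{-s}|u_R|^2$, which is proportional to the rate. For P, eq.~(\ref{old}) becomes
\begin{equation}\label{deltaP}
\delta_T=\pm\frac{\kappa\,\im(X^*T)}{\cal N}
=\pm\frac{\kappa}{\cal N}\sum_{l<l'}(\lambda_{l'}-\lambda_l)\,\im(x_l^*x_{l'}).
\end{equation}
If only the common logarithm is kept, as in \cite{Vasquez}, both amplitudes are proportional to $X$ and the correlation vanishes. The charged lepton masses in the loop supply a second flavor structure, $T$. As a result, $Y_L=Y_R$ does not align the phases of $A_L$ and $A_R$.

\subsection{A sum rule for parity}

The combination $T$ and the large logarithms cancel in the difference
\begin{equation}\label{diff}
u_L-u_R=\kappa X .
\end{equation}
The modulus of the right-hand side is measured by $\mu\to e\gamma$. Indeed, the dipole parts of $u_L$ and $u_R$ are $-hdX$ and $-dX$, so (\ref{KN}) gives
\begin{equation}
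K_N{\cal R}=\frac{d^2|X|^2\,(h^2e^s+e^{-s})}{\cal N}.
\end{equation}
Hence $|u_L-u_R|^2=2t^2{\cal N}\cosh s$, where $t\ge0$ is defined by
\begin{equation}\label{t}
t^2=\frac{\kappa^2}{2\cosh s\,(h^2e^s+e^{-s})}\;\frac{K_N{\cal R}}{d^2}.
\end{equation}

On the other hand, (\ref{obs}) and (\ref{amps}) give
\begin{equation}
\frac{|u_L|^2}{\cal N}=e^{-s}\,\frac{1-{\cal A}}2,\qquad
\frac{|u_R|^2}{\cal N}=e^{s}\,\frac{1+{\cal A}}2,\qquad
\frac{\re(u_L^*u_R)}{\cal N}=\pm\delta_E .
\end{equation}
Expanding $|u_L-u_R|^2$ with these relations, we find
\begin{equation}\label{linear}
\pm2\delta_E=(1-2t^2)\cosh s+{\cal A}\sinh s .
\end{equation}
We insert this in (\ref{sphere}) and complete the square in ${\cal A}$. The result is the sum rule
\begin{equation}\label{sumrule}
\boxed{\;4\delta_T^2+\big[{\cal A}\cosh s+(1-2t^2)\sinh s\big]^2=4t^2(1-t^2)\;}
\end{equation}
It contains no Yukawa couplings, so it holds for any heavy neutrino spectrum, mixing angles and phases. The nucleus enters only through $d$ and $K_N$, with no expansion in $Z\alpha$.

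The sum rule has three consequences.

\paragraph{i) A sharp bound.} Dropping the square gives
\begin{equation}\label{sharp}
|\delta_T|\le t\sqrt{1-t^2}.
\end{equation}
For $\kappa\ne0$ this bound is attained at every $t\in[0,1]$. To see this, set $Y_{ee}=0$, where $Y\equiv Y_L$. Then $x_e=0$, while $x_\mu=Y_{e\mu}^*Y_{\mu\mu}$ and $x_\tau=Y_{e\tau}^*Y_{\mu\tau}$ are independent complex numbers. The linear map from $(x_\mu,x_\tau)$ to $(u_L,u_R)$ has a determinant of modulus $|\kappa(\lambda_\tau-\lambda_\mu)|\neq0$. Every ratio $u_R/u_L$ therefore occurs, and with it every point of the sphere (\ref{sphere}). In particular, the point
\[
{\cal A}=-(1-2t^2)\tanh s,\qquad \pm2\delta_E=\frac{1-2t^2}{\cosh s},\qquad \delta_T=t\sqrt{1-t^2}
\]
lies on the sphere and obeys (\ref{linear}). At $t^2=1/2$ it has $\delta_T=1/2$, the largest value possible in any theory.

\paragraph{ii) A test that needs no masses.} The components of $\Delta_L$ are degenerate up to electroweak breaking, so take $\zeta=1$. Then $h>1$, and $|\kappa|\le|s|+1/24$ for $1/3\le d\le1$. Since $|s|/\cosh s\le0.663$, eqs.~(\ref{t}) and (\ref{sharp}) imply, for all $M_L$ and $M_R$,
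\begin{equation}\label{Pbound}
|\delta_T|\le\frac{0.353}{d}\sqrt{K_N{\cal R}}
\simeq0.020\sqrt{\cal R}\ \ ({\rm Al}),\qquad0.025\sqrt{\cal R}\ \ ({\rm Ti}).
\end{equation}
No such bound holds for C. There $X=0$ gives ${\cal R}=0$, while
\begin{equation}
\delta_T=-\frac{\sin(2\arg T)}{2\cosh s}
\end{equation}
can be as large as $1/2$. Within the triplet-dominated model, a violation of (\ref{Pbound}) therefore excludes P with a Hermitian mass matrix. A large $\delta_T$ alone does not.

\paragraph{iii) The correlation without electron polarimetry.} The quantity ${\cal A}$ is the angular asymmetry of the conversion electrons with respect to the muon spin. For $\zeta=1$, the parameter $s$ follows from the angular asymmetry in polarized $\mu\to e\gamma$, where the left- and right-handed rates are in the ratio $h^2e^{2s}$. It could also be taken from a collider measurement of the masses. These two asymmetries and ${\cal R}$ then fix $|\delta_T|$ through (\ref{sumrule}). If they required $\delta_T^2<0$, the hypothesis would be excluded without any measurement of the electron spin.

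\subsection{Other manifestations of the triplets}

We finally check that a large correlation does not need large couplings or tree-level LFV decays near their limits. Take Al, $M_R=1.5$ TeV and $M_L=M_+=3$ TeV. Eq.~(\ref{t}) then gives $t^2=3.4\times10^{-4}\,{\cal R}$. Take also $B(\mu\to e\gamma)=10^{-13}$, below the 2025 MEG II limit of $1.5\times10^{-13}$ \cite{MEG}. The largest correlations allowed by P are
\begin{center}
\begin{tabular}{c|ccc}
$B(\mu\,{\rm Al}\to e\,{\rm Al})$ & $10^{-14}$ & $10^{-15}$ & $7\times10^{-17}$\\ \hline
$\max|\delta_T|$ & 0.06 & 0.18 & 0.50
\end{tabular}
\end{center}

The size of the couplings follows from
\begin{equation}
B(\mu\to e\gamma)=\frac{\alpha|X|^2}{48\pi G_F^2}\Big(\frac{h^2}{M_L^4}+\frac1{M_R^4}\Big),
\end{equation}
which gives $|X|\simeq1.1\times10^{-3}$. The three points have $|T/X|\simeq20$. Thus $|x_\mu|$ and $|x_\tau|$ are about $(3\text{--}4)\times10^{-3}$, and entries of $Y$ near $0.06$ suffice. The choice $Y_{ee}=0$ removes $\mu\to3e$ and muonium oscillations at tree level. The three-lepton decays of the $\tau$ have branching ratios of at most about $0.18\,|YY|^2/(8G_F^2M_R^4)<10^{-9}$, below the present limits of order $10^{-8}$.

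These points do involve a partial cancellation between $T$ and $\ell_{L,R}X$. It is mild in the first column, where $T/X\simeq20\pm6i$, and at the level of a few percent in the last. Without any cancellation, (\ref{deltaP}) is suppressed by $1/\ell_R^2\simeq1/400$ and is typically below $10^{-2}$. So the value quoted in \cite{Vasquez} describes typical couplings, while the actual upper limit is (\ref{sharp}).

\section{Summary and outlook}

Eq.~(\ref{master}) gives the triple spin correlation of coherent $\mu\to e$ conversion for any LFV interaction and any nuclear charge, with the electron mass kept.

In all three seesaw types it contains the same Coulomb term. We proved that this term is positive, and found it to be about $10^{-4}$ in Al and Ti. Leptonic CP phases enter at the same order, $Z\alpha\,m_e/m_\mu$, without any Higgs loop. The limit of $10^{-7}$ therefore does not hold. The effect is still too small for planned experiments, so the practical conclusion of \cite{BNS} for the simple seesaw stands.

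In the triplet-dominated $L$-$R$ model, parity ties the correlation to $\mu\to e\gamma$ through the sum rule (\ref{sumrule}). The correlation can be maximal, but only if $B(\mu\to e\gamma)$ exceeds the conversion branching ratio by a factor of about a thousand or more. Charge conjugation imposes no such condition.

The sum rule is a one-loop result for a decoupled $W_R$ and a Hermitian charged lepton mass matrix. A light $W_R$ adds further flavor structures to (\ref{diff}) \cite{Cirigliano}, and so does a spontaneous phase in the bidoublet. We have not treated these effects or the two-loop corrections, and we have not fitted the light neutrino masses, which involve the independent Dirac couplings. Any measurement of $\delta_T$ or ${\cal A}$ also needs polarized muonic atoms, and the signal scales with their polarization. The most accessible test is the one in iii), which involves only rates and angular distributions.

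\end{document}
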